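\documentclass[reqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\var}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\Df}{(-\Delta)^{s}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\logLip}{{\rm logLip}}

\title{A short proof of regularity\\ for the parabolic fractional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The price of an American option on assets that move by jumps solves an obstacle problem for a nonlocal parabolic operator \cite{CT}. After reversing time, the model case is
\begin{equation}\label{eq:obstacle}
\left\{
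\begin{array}{ll}
\min\{u_t+\Df u,\,u-\psi\}=0&\text{on }(0,T]\times\R^n,\\
u(0)=\psi&\text{on }\R^n,
\end{array}
\right.
\end{equation}
where $s\in(0,1)$ and $\psi$ is the payoff. For obstacles of class $C^2$, Caffarelli and Figalli \cite{CF} proved that $u_t$ and $\Df u$ are $C^{1-s}$ in space, with a corresponding modulus of continuity in time. Their proof builds on the work of Athanasopoulos and Caffarelli \cite{AC} on the Signorini problem, and it has three stages. An iteration in the extension variables of \cite{CS} gives a small H\"older exponent at free boundary points. A monotonicity formula, applied repeatedly, raises this exponent to $1-s$. A further bootstrap gives the regularity in time. Equations with lower order terms were later treated in \cite{BM}.

Other methods are now available for smoother obstacles. When $s<1/2$ and $\psi\in C^{2,1}_c$, Ros-Oton and Torres-Latorre \cite{RT} used the supercritical scaling to show that $u\in C^{1,1}$. When $s\geq1/2$ and $\psi\in C^4$, Figalli, Ros-Oton and Serra \cite{FRS} recovered the spatial estimate and improved the one in time, through a classification of blow-ups and a parabolic boundary Harnack inequality. For the stationary problem too, the proofs of optimal regularity that we know use monotonicity formulas \cite{AC,CSS} or blow-ups \cite{CRS,FRS,RW}.

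Here we prove the theorem of \cite{CF}, for all $s\in(0,1)$ and under the original assumptions, by applying a maximum principle to the modulus of continuity of $w:=(\Df u(t))^+$. The exponent $1-s$ is reached in one step. There is no preliminary H\"older estimate, extension problem, monotonicity formula, Harnack inequality, blow-up or bootstrap.

The idea is the following. The semiconvexity of $u(t)$ has two consequences:
\begin{enumerate}
\item[-] since $(-\Delta)^{1-s}\Df u=-\Delta u\leq C$, the function $w$ is a subsolution for $(-\Delta)^{1-s}$;
\item[-] \emph{every} point $y$ lies on the boundary of a half-space $\{y+z:e\cdot z\leq0\}$ in which, near $y$, the function $w$ barely exceeds $w(y)$.
\end{enumerate}
Thus, if $w$ has modulus of continuity $\omega$, then up to small errors $w(y+z)-w(y)$ is bounded by the one-dimensional function $\omega((e\cdot z)^+)$. For $\omega(r)=r^{1-s}$ this function is $(1-s)$-harmonic where it is positive. After a slight perturbation it is a strict supersolution, and then the modulus improves itself.

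The closest earlier work is that of Silvestre \cite{Si} on the stationary problem. He used the subsolution property and half-space barriers to obtain $u\in C^{1,\alpha}$ for all $\alpha<s$, and $u\in C^{1,s}$ when the contact set is convex. That semiconvexity produces a half-space at a \emph{free boundary} point goes back to \cite[Lemma 5]{AC}, and is also used in \cite{Si,CF}. Two-point arguments with a perturbed modulus come from Ishii and Lions \cite{IL}; see \cite{KNV} for a nonlocal instance, and \cite{JSU} for Lipschitz bounds in a nonlocal parabolic obstacle problem. What we add is the use of the half-space property at all points, inside a two-point argument that needs no a priori continuity of $w$. Unlike \cite{RT,FRS}, the method is specific to the fractional Laplacian.

\section{Description of the result and structure of the paper}

\subsection{Preliminary definitions and classical facts}

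Throughout the paper
$$
\s:=1-s,\qquad a^\pm:=\max\{\pm a,0\},
$$
and $C,c$ denote positive constants depending only on $n$ and $s$. We write $v\in L^1_s$ if $\int|v|(1+|x|)^{-n-2s}\,dx<\infty$. A continuous function $v$ is $C_0$-semiconvex if $v+C_0|x|^2/2$ is convex, that is, if
$$
v(x+z)+v(x-z)-2v(x)\geq-C_0|z|^2\qquad\forall\,x,z\in\R^n.
$$
This property is preserved by maxima and by averages of translates.

Let $H_\tau$ be the Gaussian with Fourier transform $e^{-\tau|\xi|^2}$, and let $c_s>0$ be such that $\lambda^s=c_s\int_0^\infty(1-e^{-\lambda\tau})\tau^{-1-s}\,d\tau$ for $\lambda\geq0$. For $h\geq0$ and $\var\in C_c^\infty(\R^n)$ we set
\begin{equation}\label{eq:Ah}
\begin{split}
A_h\var(x)&:=c_s\int_0^\infty(\var-H_\tau*\var)(x)\,e^{-h^2/\tau}\,\frac{d\tau}{\tau^{1+s}}\\
&=\frac12\int_{\R^n}\bigl(2\var(x)-\var(x+z)-\var(x-z)\bigr)k_h(z)\,dz,
\end{split}
\end{equation}
where $k_h(z)=C_{n,s}(|z|^2+4h^2)^{-(n+2s)/2}$. Then $A_0=\Df$. Since $k_h\leq k_0$,
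\begin{equation}\label{eq:decay}
|A_h\var(x)|\leq C_\var(1+|x|)^{-n-2s},\qquad\text{with $C_\var$ independent of $h\geq0$}.
\end{equation}
In particular, for $v\in L^1_s$ we can define $\Df v$ as the distribution $\var\mapsto\int v\,\Df\var$. For $h>0$ the kernel $k_h$ has finite mass $m_h=Ch^{-2s}$, and $A_hv=m_hv-k_h*v$ makes sense pointwise for continuous $v\in L^1_s$.

We use three classical facts about linear equations.
\begin{enumerate}
\item[(F1)] (Riesz's formula \cite{La,Bu}.) Let $\Gamma_r\geq0$ be the Green function of $(-\Delta)^\s$ in $B_r$ with pole at the origin, extended by zero, and let $R_r$ be the probability density
$$
R_r(z):=\frac{c\,r^{2\s}}{(|z|^2-r^2)^\s|z|^n}\,\chi_{\{|z|>r\}}.
$$
Then $\int\Gamma_r=Cr^{2\s}$, and
$$
\var(x)=R_r*\var(x)+\Gamma_r*(-\Delta)^\s\var(x)
$$
whenever $\var\in L^1_\s$ is continuous on $\R^n$ and smooth near $\overline{B_r(x)}$.
\item[(F2)] For a unit vector $e$, the function $((e\cdot x)^+)^\s$ is annihilated by $(-\Delta)^\s$ in $\{e\cdot x>0\}$; see for instance \cite[Proposition 3.1]{RS}.
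\item[(F3)] The function $p_t$ with Fourier transform $e^{-t|\xi|^{2s}}$ is a probability density, and $p_t(x)\leq C\min\{t^{-n/(2s)},t|x|^{-n-2s}\}$; see \cite{BG}.
\end{enumerate}

Finally, $\Lip_tC_x^\beta$, $\logLip_tC_x^\beta$ and $C^{\alpha,\beta}_{t,x}$ are the spaces of bounded functions $f$ for which $|f(t,x)-f(t',x')|$ is at most a constant times $\theta(|t-t'|)+|x-x'|^\beta$, where respectively $\theta(\tau)=\tau$, $\theta(\tau)=\tau(1+|\log\tau|)$ and $\theta(\tau)=\tau^\alpha$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, and let $\psi\in C^2(\R^n)\cap L^1_s$ satisfy
$$
\Lambda:=\|\nabla\psi\|_{L^\infty(\R^n)}+\|D^2\psi\|_{L^\infty(\R^n)}+\|\Df\psi\|_{C^{1-s}(\R^n)}<+\infty.
$$
Let $u$ be the unique continuous viscosity solution of \eqref{eq:obstacle}. Then $u$ is globally Lipschitz on $[0,T]\times\R^n$, and
\begin{equation}\label{eq:spaces}
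u_t,\ \Df u\in\mathcal X_s:=
\left\{
\begin{array}{ll}
\Lip_tC_x^{1-s}([0,T]\times\R^n)&\text{if }s<1/3,\\[2pt]
\logLip_tC_x^{1-s}([0,T]\times\R^n)&\text{if }s=1/3,\\[2pt]
C_{t,x}^{\frac{1-s}{2s},1-s}([0,T]\times\R^n)&\text{if }s>1/3,
\end{array}
\right.
\end{equation}
with norms bounded by $C\Lambda$.
\end{theorem}

This contains \cite[Theorem 2.1]{CF}. There the estimates are stated away from $t=0$, the modulus in time is log-Lipschitz for all $s\leq1/3$, and for $s>1/3$ there is an arbitrarily small loss in the time exponent of $u_t$. For smoother obstacles, stronger estimates at positive times are proved in \cite{RT,FRS}.

As in \cite{CF}, the condition $\psi\in L^1_s$ and the uniqueness of the viscosity solution are part of the setting. We use uniqueness only to identify $u$ with the solution constructed below.

\subsection{Structure of the paper}

Section \ref{sect:basic} gives the Lipschitz and semiconvexity bounds, together with the identity $u_t=(\Df u)^-$. Section \ref{sect:proof} contains the $C^{1-s}$ estimate for $(\Df u)^+$ and the proof of Theorem \ref{thm:main}. The appendix proves the standard estimate for $\p_t+\Df$ that is needed in the last step.

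\section{Basic properties of solutions}\label{sect:basic}

Set $C_0:=\|D^2\psi\|_{L^\infty}$ and $N:=\|\Df\psi\|_{L^\infty}$. The following properties are known: see \cite[Section 3]{CF}, and \cite{RT} for the form of the identity in (ii). We read them off the usual approximation of an American option by options that can be exercised only at discrete times.

\begin{proposition}\label{prop:basic}
Let $u$ be as in Theorem \ref{thm:main}. Then:
\begin{enumerate}
\item[(i)] $u$ is Lipschitz, $|\nabla u|\leq\|\nabla\psi\|_{L^\infty}$, $0\leq u_t\leq N$, and $u(t)$ is $C_0$-semiconvex for all $t$;
\item[(ii)] for a.e. $t$ we have $\|\Df u(t)\|_{L^\infty}\leq N$, and
$$
u_t(t)=(\Df u(t))^-\quad\text{a.e. in }\R^n,\qquad \Df u(t)\leq0\quad\text{a.e. in }\{u(t)>\psi\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $\e>0$ and $\var\in C_c^\infty(\R^n)$, the Fourier transform gives
\begin{equation}\label{eq:generator}
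\frac{\var-p_\e*\var}{\e}=\frac1\e\int_0^\e p_t*\Df\var\,dt.
\end{equation}
By duality the same formula holds for $\psi$, the use of Fubini's theorem being justified by \eqref{eq:decay} and (F3). In particular $|\psi-p_\e*\psi|\leq N\e$. Define
$$
u_0:=\psi,\qquad u_{k+1}:=\max\{\psi,\,p_\e*u_k\},\qquad \mu_k:=\frac{(\psi-p_\e*u_k)^+}{\e}.
$$
By induction, $u_k$ is $C_0$-semiconvex, $|\nabla u_k|\leq\|\nabla\psi\|_{L^\infty}$, and $u_k\leq u_{k+1}\leq u_k+N\e$. Since $u_k\geq\psi$, we have $0\leq\mu_k\leq N$. Moreover
\begin{equation}\label{eq:scheme}
\frac{u_{k+1}-u_k}{\e}+\frac{u_k-p_\e*u_k}{\e}=\mu_k,\qquad \mu_k=0\quad\text{in }\{u_{k+1}>\psi\}.
\end{equation}
Assign $u_k$ and $\mu_k$ to the time $k\e$, and interpolate the former linearly and the latter by step functions. Along a sequence $\e\to0$, the interpolants converge on $[0,\infty)\times\R^n$, respectively locally uniformly and weakly$^*$ in $L^\infty$, to functions $\bar u$ and $\mu$. The function $\bar u$ satisfies (i), and $\bar u\geq\bar u(0)=\psi$.

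The quotient in \eqref{eq:generator} tends to $\Df\var$ in $L^1$, and the corresponding quotient for $\psi$ tends to $\Df\psi$ uniformly. Since $0\leq u_k-\psi\leq Nk\e$, we can pass to the limit in \eqref{eq:scheme} in the sense of distributions:
$$
\bar u_t+\Df\bar u=\mu,\qquad 0\leq\mu\leq N,\qquad\mu=0\quad\text{a.e. in the open set }\{\bar u>\psi\}.
$$
The space-time mollifications of $\bar u$ converge uniformly to $\bar u$. They are classical supersolutions of $\p_t+\Df$, and are eventually solutions on each compact subset of $\{\bar u>\psi\}$. By stability, $\bar u$ is a viscosity solution of \eqref{eq:obstacle}. Hence $\bar u=u$.

Finally, $u_t=0$ a.e. on the zero set of the Lipschitz function $u-\psi$. So $\Df u=\mu-u_t$ is the difference of two functions with values in $[0,N]$ whose product vanishes a.e. This gives $\mu=(\Df u)^+$ and $u_t=(\Df u)^-$, and (ii) follows from Fubini's theorem.
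\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

As in \cite{CF}, the main estimate concerns a single time slice. We state it in Subsection \ref{subsect:general}, where we also derive the two consequences of semiconvexity mentioned in the introduction. We prove it in Subsection \ref{subsect:modulus}, and we return to the parabolic problem in Subsection \ref{subsect:conclusion}.

\subsection{A general $C^{1-s}$-regularity result}\label{subsect:general}

In this subsection and the next, $v,\psi:\R^n\to\R$ are any two functions such that:
\begin{enumerate}
\item[(A1)] $v,\psi\in L^1_s$ are globally Lipschitz, and $v\geq\psi$;
\item[(A2)] $v$ and $-\psi$ are $C_0$-semiconvex for some $C_0\geq0$;
\item[(A3)] $f:=\Df v$ belongs to $L^\infty(\R^n)$, and $f\leq0$ a.e. in $\{v>\psi\}$.
\end{enumerate}

\begin{theorem}\label{thm:slice}
Under assumptions {\rm(A1)--(A3)}, the function $w:=f^+$ has a representative satisfying
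$$
|w(x)-w(y)|\leq C\bigl(C_0+\|w\|_{L^\infty}\bigr)|x-y|^{1-s}\qquad\forall\,x,y\in\R^n.
$$
\end{theorem}

Dividing $v$ and $\psi$ by a constant, we may assume that $C_0\leq1$ and $0\leq w\leq1$.

We begin with two linear identities. For $h>0$, consider the mixture of Gaussians
$$
K_h:=c_s\int_0^\infty H_{h^2/\tau}\,(1-e^{-\tau})\,\frac{d\tau}{\tau^{1+s}}.
$$
It is a probability density and $K_h(z)=h^{-n}K_1(z/h)$, so $K_h*g\to g$ in $L^1_{\rm loc}$ as $h\to0$ for every bounded $g$. Also, because $s+\s/2<1$,
\begin{equation}\label{eq:moment}
\int_{\R^n}|z|^\s K_h(z)\,dz=Ch^\s\int_0^\infty\frac{1-e^{-\tau}}{\tau^{1+s+\s/2}}\,d\tau\leq Ch^\s.
\end{equation}

\begin{lemma}\label{lem:identities}
For all $h,r>0$ we have\footnote{Up to a constant factor, $k_h$ is the Poisson kernel of the extension problem of \cite{CS} at height $2h$. The first identity is an integrated form of the conjugate equation in that paper.}
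$$
A_hv=K_h*f\quad\text{everywhere},\qquad f-R_r*f=-\Gamma_r*\Delta v\quad\text{as distributions}.
$$
\end{lemma}

\begin{proof}
By the change of variable $\tau\mapsto\tau/|\xi|^2$, the symbol of $A_h$ is
$$
c_s\int_0^\infty(1-e^{-\tau|\xi|^2})e^{-h^2/\tau}\frac{d\tau}{\tau^{1+s}}
=|\xi|^{2s}c_s\int_0^\infty(1-e^{-\tau})e^{-h^2|\xi|^2/\tau}\frac{d\tau}{\tau^{1+s}}
=|\xi|^{2s}\widehat{K_h}(\xi).
$$
Applying (F1) to $e^{ix\cdot\xi}$ and using $s+\s=1$, we get $(1-\widehat{R_r})|\xi|^{2s}=|\xi|^2\,\widehat{\Gamma_r}$. Hence both identities hold for test functions. By duality they hold when $v$ is bounded.

In general, let $\rho\in C_c^\infty(\R^n)$ be a probability density, set $\rho_j(x):=j^{-n}\rho(x/j)$, and apply the identities to the bounded function $v-v*\rho_j$. By \eqref{eq:decay} and scaling, $|A_h\rho_j(z)|\leq C_\rho(j+|z|)^{-n-2s}$ for all $h\geq0$. So, by dominated convergence, $v*A_h\rho_j$ and $f*\rho_j=v*A_0\rho_j$ tend to zero pointwise as $j\to\infty$. Since also $|f*\rho_j|\leq\|f\|_{L^\infty}$ and $|\Delta(v*\rho_j)|\leq C_\rho\|\nabla v\|_{L^\infty}/j$, we can pass to the limit.
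\end{proof}

The next lemma contains all that we will use about $w$.

\begin{lemma}\label{lem:properties}
There are globally Lipschitz functions $g_h$, $h>0$, such that, after setting $w=0$ on a null set, the following hold everywhere and for all $r,h>0$:
\begin{enumerate}
\item[\rm(B1)] $w\leq R_r*w+Cr^{2\s}$;
\item[\rm(B2)] $g_h-m_h|x|^2$ is concave, and $g_h$ is nondecreasing in $h$;
\item[\rm(B3)] $w\leq g_h^+\leq K_h*w+Ch^{2\s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta v\geq-n$, Lemma \ref{lem:identities} gives $f\leq R_r*f+Cr^{2\s}\leq R_r*w+Cr^{2\s}$ a.e. The right hand side is nonnegative, so (B1) holds a.e.

Let $b:=nc_s\int_0^\infty(1-e^{-1/\tau})\tau^{-s}\,d\tau<\infty$. By \eqref{eq:Ah},
$$
A_hv+bh^{2\s}=c_s\int_0^\infty\Bigl[(v-H_\tau*v)\,e^{-h^2/\tau}+n\tau\,(1-e^{-h^2/\tau})\Bigr]\frac{d\tau}{\tau^{1+s}}.
$$
Semiconvexity gives $v-H_\tau*v\leq n\tau$, so this expression is nondecreasing in $h$. As $h\to0$ we have $A_hv=K_h*f\to f$ in $L^1_{\rm loc}$, and therefore
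\begin{equation}\label{eq:truncation}
f\leq A_hv+bh^{2\s}\qquad\text{a.e.}
\end{equation}
Now define
$$
g_h:=m_h\psi-k_h*v+bh^{2\s}=\bigl(A_hv+bh^{2\s}\bigr)-m_h(v-\psi).
$$
The first expression and (A1)--(A2) show that $g_h$ is Lipschitz and that $g_h-m_h|x|^2$ is concave. Since $v\geq\psi$ and $m_h$ is decreasing, the second expression shows that $g_h$ is nondecreasing in $h$, and that
$$
g_h\leq K_h*f+bh^{2\s}\leq K_h*w+bh^{2\s}.
$$
Moreover $f\leq g_h$ a.e. on $\{v=\psi\}$ by \eqref{eq:truncation}, while $f\leq0$ a.e. elsewhere by (A3). Hence $w\leq g_h^+$ a.e.

Finally, set $w=0$ on the null set where (B1) or $w\leq g_h^+$ fails for some rational $r$ or $h$. Both inequalities then hold everywhere and for all $r,h>0$, because $R_r*w(x)$ is continuous in $r$ and $g_h$ is monotone in $h$.
\end{proof}

\subsection{A maximum principle for the modulus of continuity}\label{subsect:modulus}

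Set
$$
\delta:=\frac{\s^3}{4},\qquad\omega(r):=r^\s\bigl(2-\min\{r,1\}^\delta\bigr).
$$
Then $r^\s\leq\omega(r)\leq2r^\s$, and $\omega$ is increasing because $\delta<\s$. This modulus is a strict supersolution at small scales:

\begin{lemma}\label{lem:barrier}
There exist $\kappa,r_1\in(0,1)$, depending only on $n$ and $s$, such that for every unit vector $e$
$$
\int_{\R^n}\omega\bigl(r(1+e\cdot\zeta)^+\bigr)R_1(\zeta)\,d\zeta\leq\omega(r)-\kappa\,r^{\s+\delta}\qquad\forall\,r\in(0,r_1].
$$
\end{lemma}

\begin{proof}
The integral does not depend on $e$. Let $X(\zeta):=(1+e\cdot\zeta)^+$. Apply (F1) to the function in (F2) on the ball $B_\lambda(e)$, and let $\lambda\uparrow1$. This gives $\int X^\s R_1=1$. Since $X$ is not constant, Jensen's inequality yields $\int X^{\s+\delta}R_1>1$. The integral in the statement equals
$$
2r^\s-r^{\s+\delta}\int_{\R^n}X^\s\min\{X,1/r\}^\delta R_1\,d\zeta.
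$$
By monotone convergence, the last integral is at least $1+\kappa$ for some $\kappa>0$ and all small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Fix $\e>0$. Set $G:=g_\e^+$, let $L\geq1$ be a Lipschitz constant for $G$, and define
$$
M:=\sup_{x\neq y}\frac{w(x)-G(y)}{\omega(|x-y|)}.
$$
Since $w\leq G$, $w\leq1$ and $G\geq0$, we have
\begin{equation}\label{eq:apriori}
w(x)-G(y)\leq\min\{1,L|x-y|\},
\end{equation}
so $M$ is finite. We will bound $M$ independently of $\e$. We may assume that $M\geq1$, and we then have
\begin{equation}\label{eq:M}
w(x)\leq G(y)+M\omega(|x-y|)\qquad\forall\,x,y\in\R^n.
\end{equation}

\medskip
\noindent\textit{$\bullet$ Step 1: a one-dimensional bound.}
Fix $y\in\R^n$ and $h\in(0,1]$, and let $\ell:=\max\{h,\e\}$. We first observe that
$$
g_\ell(y)\leq G(y)+CMh^\s.
$$
This is trivial if $\ell=\e$. If $\ell=h$, then (B3), \eqref{eq:M} and \eqref{eq:moment} give
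$$
g_h(y)\leq K_h*w(y)+Ch^{2\s}\leq G(y)+2M\int_{\R^n}|z|^\s K_h(z)\,dz+Ch^{2\s}\leq G(y)+CMh^\s.
$$
By (B2), and because $m_\ell\leq Ch^{-2s}$, there is $q\in\R^n$ such that
$$
g_\e(y+z)\leq g_\ell(y+z)\leq g_\ell(y)+q\cdot z+Ch^{-2s}|z|^2\qquad\forall\,z\in\R^n.
$$
Choose a unit vector $e$ with $q=|q|e$. Taking positive parts, we obtain
\begin{equation}\label{eq:halfspace}
G(y+z)\leq G(y)+CMh^\s+Ch^{-2s}|z|^2\qquad\text{whenever }e\cdot z\leq0.
\end{equation}
Now let $z\in\R^n$ be arbitrary, and let $z':=z-(e\cdot z)^+e$ be its projection onto this half-space, so that $|z'|\leq|z|$. We apply \eqref{eq:M} to the points $y+z$ and $y+z'$, and then \eqref{eq:halfspace} to $z'$:
$$
w(y+z)\leq G(y)+M\omega\bigl((e\cdot z)^+\bigr)+CMh^\s+Ch^{-2s}|z|^2.
$$
On the other hand, \eqref{eq:M} gives directly $w(y+z)\leq G(y)+2M|z|^\s$. Hence, for all $z\in\R^n$,
\begin{equation}\label{eq:oneD}
\frac{w(y+z)-G(y)}{M}\leq\omega\bigl((e\cdot z)^+\bigr)+Ch^\s+C\min\bigl\{h^{-2s}|z|^2,\,|z|^\s\bigr\}.
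\end{equation}

\medskip
\noindent\textit{$\bullet$ Step 2: averaging.}
Let $r:=|x-y|\in(0,r_1]$. We use \eqref{eq:oneD} with
$$
h:=r^{1+\s/2},\qquad z:=x-y+r\zeta,\quad|\zeta|>1.
$$
Then $e\cdot z\leq r(1+e\cdot\zeta)$ and $|z|\leq2r|\zeta|$. Also, $h^\s\leq r^{\s+2\delta}$ and $h^{-2s}r^2=r^{\s+\s^2}$. So the inequality $\min\{a,a'\}\leq a^{\s/2}(a')^{1-\s/2}$ gives
$$
\min\bigl\{h^{-2s}|z|^2,\,|z|^\s\bigr\}\leq4r^\s\min\bigl\{r^{\s^2}|\zeta|^2,\,|\zeta|^\s\bigr\}\leq4r^{\s+2\delta}|\zeta|^{2\s-\s^2/2}.
$$
The density $R_1$ vanishes in $B_1$ and has finite moments of every order less than $2\s$. Thus (B1), \eqref{eq:oneD}, Lemma \ref{lem:barrier} and the bound $r^{2\s}\leq r^{\s+2\delta}$ yield
\begin{align*}
\frac{w(x)-G(y)}{M}&\leq\int_{\R^n}\frac{w(x+r\zeta)-G(y)}{M}\,R_1(\zeta)\,d\zeta+Cr^{2\s}\\
&\leq\omega(r)-\kappa\,r^{\s+\delta}+Cr^{\s+2\delta}.
\end{align*}
Since $\omega(r)\leq2r^\s$, there is $r_0\in(0,r_1]$, depending only on $n$ and $s$, such that
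\begin{equation}\label{eq:improved}
\frac{w(x)-G(y)}{\omega(r)}\leq M\Bigl(1-\frac\kappa4\,r^\delta\Bigr)\qquad\text{whenever }0<r=|x-y|\leq r_0.
\end{equation}

\medskip
\noindent\textit{$\bullet$ Step 3: conclusion.}
By \eqref{eq:apriori}, the quotient defining $M$ is at most $r_0^{-\s}$ when $r\geq r_0$, and at most $Lr^s\leq1\leq r_0^{-\s}$ when $r\leq L^{-1/s}$. For the remaining values of $r$ we use \eqref{eq:improved}. Therefore
$$
M\leq\max\Bigl\{r_0^{-\s},\ M\Bigl(1-\frac\kappa4\,L^{-\delta/s}\Bigr)\Bigr\}.
$$
As $M$ is finite and positive, this forces $M\leq r_0^{-\s}$. By (B3) we deduce that, for every $\e>0$,
$$
w(x)\leq K_\e*w(y)+C\e^{2\s}+2r_0^{-\s}|x-y|^\s\qquad\forall\,x,y\in\R^n.
$$
Along a sequence $\e\to0$ we have $K_\e*w\to w$ outside a null set. Hence $|w(x)-w(y)|\leq2r_0^{-\s}|x-y|^\s$ for all $x,y$ outside that set, which proves the theorem.
\end{proof}

\subsection{Regularity in space and time}\label{subsect:conclusion}

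\begin{proof}[Proof of Theorem \ref{thm:main}]
The Lipschitz bound is in Proposition \ref{prop:basic}(i), which also gives $0\leq u(t)-\psi\leq Nt$. By the same proposition, $v=u(t)$ satisfies (A1)--(A3) for a.e. $t$. So Theorem \ref{thm:slice} gives
$$
\|(\Df u(t))^+\|_{C^{1-s}(\R^n)}\leq C\Lambda\qquad\text{for a.e. }t\in(0,T).
$$
Since $u_t=(\Df u)^-$, the Lipschitz function $V:=u-\psi$ solves
$$
V_t+\Df V=(\Df u)^+-\Df\psi,\qquad V(0)=0,
$$
and the right hand side is bounded by $C\Lambda$ in $C^{1-s}(\R^n)$ for a.e. $t$. By Lemma \ref{lem:linear} below, $\Df u=\Df V+\Df\psi$ belongs to $\mathcal X_s$, with norm at most $C\Lambda$.

In particular $(\Df u)^-$ is continuous, so the identity $u_t=(\Df u)^-$ holds everywhere in the classical sense. As $a\mapsto a^-$ is $1$-Lipschitz, $u_t$ belongs to $\mathcal X_s$ with the same bound.
\end{proof}

\appendix

\section{A regularity estimate for the operator $\p_t+\Df$}

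For completeness we prove the linear estimate used above, by the usual Littlewood--Paley argument.

\begin{lemma}\label{lem:linear}
Let $V:[0,T]\times\R^n\to\R$ be a Lipschitz distributional solution of $V_t+\Df V=F$ with $V(0)=0$, and assume that
$$
\|\nabla V\|_{L^\infty}+\|V_t\|_{L^\infty}+\operatorname*{ess\,sup}_{t\in(0,T)}\|F(t)\|_{C^\s(\R^n)}\leq1.
$$
Then $\Df V$ belongs to the space $\mathcal X_s$ defined in \eqref{eq:spaces}, with norm at most $C$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be a radial Schwartz function whose Fourier transform equals $1$ on $B_1$ and is supported in $B_2$. Define $\eta$ by $\widehat\eta(\xi):=\widehat{\eta_0}(\xi)-\widehat{\eta_0}(2\xi)$, and set $\eta_j(x):=2^{jn}\eta(2^jx)$ for $j\geq1$. For every $t$, in the sense of distributions,
$$
\Df V(t)=\sum_{j\geq0}b_j(t),\qquad b_j(t):=\eta_j*\Df V(t)=(\Df\eta_j)*V(t).
$$
We claim that
\begin{equation}\label{eq:blocks}
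\|b_j\|_{L^\infty}+2^{-j}\|\nabla b_j\|_{L^\infty}+2^{-2sj}\|\p_tb_j\|_{L^\infty}\leq C\,2^{-\s j}.
\end{equation}
For $j=0$ this holds because $\eta_0,\Df\eta_0\in L^1$, while $\nabla V$, $V_t$ and $\Df V=F-V_t$ are bounded by $1$.

For $j\geq1$, consider the Schwartz functions $Q_j(t):=p_t*\Df\eta_j$. Differentiating $\tau\mapsto Q_j(t-\tau)*V(\tau)$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
b_j(t)=\int_0^tQ_j(t-\tau)*F(\tau)\,d\tau.
\end{equation}
Here $Q_j(t,x)=2^{(n+2s)j}Q(2^{2sj}t,2^jx)$, with $\widehat Q(t,\xi)=|\xi|^{2s}e^{-t|\xi|^{2s}}\widehat\eta(\xi)$. This last function is smooth and supported in $\{1/2\leq|\xi|\leq2\}$, and all its derivatives are $O(e^{-ct})$. Hence $Q$, $\nabla Q$ and $\p_tQ$ have zero integral in $x$, and
$$
\int_{\R^n}|x|^\s\bigl(|Q|+|\nabla Q|+|\p_tQ|\bigr)(t,x)\,dx\leq Ce^{-ct}.
$$
For any kernel $P$ with zero integral we have $|P*F(\tau)|\leq\int|x|^\s|P|\,dx$. So, by scaling, for all $t\geq0$ and a.e. $\tau$,
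$$
|Q_j(t)*F(\tau)|+2^{-j}|\nabla Q_j(t)*F(\tau)|+2^{-2sj}|\p_tQ_j(t)*F(\tau)|\leq C\,2^{(2s-\s)j}e^{-c\,2^{2sj}t}.
$$
Inserting this in \eqref{eq:duhamel} and in its derivatives, we obtain \eqref{eq:blocks}. (The time derivative has the additional term $Q_j(0)*F(t)$, which is bounded by $C\,2^{(2s-\s)j}$.)

By \eqref{eq:blocks} the series $\sum b_j$ converges uniformly, and
$$
|\Df V(t,x)-\Df V(t',x')|\leq C\sum_{j\geq0}2^{-\s j}\Bigl(\min\{1,2^j|x-x'|\}+\min\{1,2^{2sj}|t-t'|\}\Bigr).
$$
We split each sum at the index where the minimum becomes $1$. The first sum is at most $C|x-x'|^\s$. With $\tau:=|t-t'|$, the second is at most $C\tau$ if $2s<\s$, at most $C\tau(1+|\log\tau|)$ if $2s=\s$, and at most $C\tau^{\s/(2s)}$ if $2s>\s$. These are the three cases in \eqref{eq:spaces}.
\end{proof}

\end{document}
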